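\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage{hyperref}

\title{Free abelian retracts of commensurators of tree lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\AComm}{\mathrm{AComm}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\simple}{\mathcal{FS}}
\newcommand{\Zo}{\Z^{(\simple)}_0}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
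\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Theorem-intro}{Theorem}
\newtheorem{Corollary-intro}[Theorem-intro]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{abstract}
Le Boudec showed that the commensurator of a cocompact lattice in the automorphism group of a regular tree surjects onto a free abelian group of infinite rank, by means of a homomorphism $d$ that counts composition factors. We determine the image of $d$, and we show that $d$ splits over its image. Both results hold for every residually finite lattice, cocompact or not, in the automorphism group of any locally finite tree without leaves, provided this group is non-discrete and acts cocompactly. The computation of the image extends to lattices in $k$-closed groups. We deduce that the abstract commensurator of a free group is a semidirect product of its monolith and a free abelian group.
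\end{abstract}

\maketitle

\section{Introduction}

\subsection{The commensurator of a tree lattice}

Let $T$ be a locally finite tree, and let $\Gamma$ be a lattice in a closed subgroup $G$ of $\Aut(T)$. We write $\Comm_G(\Gamma)$ for the group of those $g \in G$ for which $\Gamma \cap g\Gamma g^{-1}$ has finite index in $\Gamma$ and in $g \Gamma g^{-1}$. For $G=\Aut(T)$ and $\Gamma$ cocompact, this group shares several features with the commensurator of an arithmetic lattice: it is dense in $G$ \cite{BK,Liu}, and it satisfies a superrigidity theorem \cite{LMZ}. Density also holds for some lattices that are not cocompact, such as the Nagao lattice $\PSL(2,\F_p[t])$ \cite{Mozes,AR}.

Lubotzky, Mozes and Zimmer asked whether, for a cocompact lattice of a regular tree, the type preserving subgroup of the commensurator is simple \cite{LMZ}. In that case the commensurator has a smallest non-trivial normal subgroup, called its \textbf{monolith}, and the monolith is simple \cite{LMZ,Caprace}. Le Boudec recently gave a negative answer to the question, by showing that the commensurator has a free abelian quotient of infinite rank \cite[Theorem 1]{LB}.

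His proof rests on a homomorphism that refines an idea of \cite{BELRVW}. Let $\simple$ be the set of isomorphism classes of finite simple groups, and let $\Z^{(\simple)}$ be the free abelian group on $\simple$. For a finite group $H$, let $[H] \in \Z^{(\simple)}$ be the sum of its composition factors. Given $g \in \Comm_G(\Gamma)$, choose $A$ such that $A$ and $gAg^{-1}$ are subnormal of finite index in $\Gamma$. Then $d(g)$ is the sum of the composition factors between $gAg^{-1}$ and $\Gamma$, minus the sum of those between $A$ and $\Gamma$. The map $d$ is a homomorphism. Since conjugate lattices have the same covolume, it takes values in
\[ \Zo = \Big\{ \sum_{S} x_S [S] \in \Z^{(\simple)} \ : \ \prod_S |S|^{x_S} = 1 \Big\}. \]
This group is free abelian. A basis is formed by the elements $[S]-[C_{|S|}]$, where $S$ is non-abelian simple and $C_n$ denotes the cyclic group of order $n$.

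It is shown in \cite{LB} that, for a cocompact lattice of a regular tree, the coordinates of $d$ at the alternating groups do not vanish. The image of $d$ is not determined there. We show that the image is as large as it can be, that it lifts to a subgroup of the commensurator, and that neither the regularity of the tree nor the cocompactness of the lattice is needed.

\begin{Theorem-intro} \label{thm-main}
Let $T$ be a locally finite tree without leaves such that $G=\Aut(T)$ is non-discrete and acts cocompactly on $T$. Let $\Gamma$ be a residually finite lattice in $G$. Then the homomorphism
\[ d : \Comm_G(\Gamma) \longrightarrow \Zo \]
is surjective and admits a section. Hence $\Comm_G(\Gamma) \simeq \ker(d) \rtimes \Zo$, and $\Comm_G(\Gamma)$ retracts onto a free abelian subgroup of infinite rank.
\end{Theorem-intro}

Cocompact lattices are virtually free, so Theorem \ref{thm-main} applies to all of them. It also shows, for instance, that the commensurator of the Nagao lattice in the automorphism group of the $(p+1)$-regular tree is not virtually simple. Neither non-discreteness nor residual finiteness can be omitted (Remark \ref{rmk-sharp}).

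The method applies to many smaller groups of tree automorphisms. Following \cite{BEW}, for $k \geq 1$ we call $G \leq \Aut(T)$ \textbf{$k$-closed} if it contains every automorphism of $T$ that agrees on each ball of radius $k$ with some element of $G$. The group $\Aut(T)$ and the universal groups $U(F)$ of Burger and Mozes \cite{BM} are $1$-closed.

\begin{Theorem-intro} \label{thm-k-closed}
Let $T$ be a locally finite tree without leaves, and let $G \leq \Aut(T)$ be a non-discrete $k$-closed group acting cocompactly on $T$. For every residually finite lattice $\Gamma$ in $G$, the homomorphism $d : \Comm_G(\Gamma) \to \Zo$ is surjective. It admits a section if $\Gamma$ is not cocompact, and also if $G$ is a group $U(F)$.
\end{Theorem-intro}

These results concern the image of $d$. We do not determine the quotient of $\ker(d)$ by the monolith, so we do not settle \cite[Question 4.6]{LB}; see \S\ref{subsec-questions}.

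\subsection{The abstract commensurator of a free group}

Let $F_r$ be a free group of finite rank $r \geq 2$, and let $\Comm(F_r)$ be its abstract commensurator. The subgroup $\AComm(F_r)$ generated by the automorphism groups of finite index subgroups is simple, and is the monolith of $\Comm(F_r)$ \cite[Theorem 5.4]{BELRVW}. The homomorphism $d$ is defined on $\Comm(F_r)$, where it has image $\Zo$ and kernel $\AComm(F_r)$ \cite[Proposition 3.1 and Theorem 3.7]{LB}. If $\Gamma$ is a cocompact lattice as in Theorem \ref{thm-k-closed}, then $\Gamma$ has a finite index subgroup $F_r$, and $\Comm_G(\Gamma)$ maps to $\Comm(F_r)$ compatibly with $d$. Theorems \ref{thm-main} and \ref{thm-k-closed} therefore give:

\begin{Corollary-intro}
The group $\Comm(F_r)$ splits over its monolith: \[ \Comm(F_r) \simeq \AComm(F_r) \rtimes \Zo. \] Moreover, for $G$ as in Theorem \ref{thm-k-closed} and $\Gamma$ cocompact, $\Comm_G(\Gamma)$ surjects onto every proper quotient of $\Comm(F_r)$.
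\end{Corollary-intro}

\subsection{Approach and outline}

Le Boudec's elements are recolorings of finite graphs in the sense of \cite{LMZ}, which turn a dihedral permutation action into a symmetric one. We borrow from him the idea that a local modification can make a monodromy group very large. For each finite group $H$, we start from an action whose composition factors are those of $H$, up to a term depending only on $|H|$. We modify it into an action containing the alternating group. Comparing $H=S$ with $H=C_{|S|}$ gives the basis element $[S]-[C_{|S|}]$.

To obtain a section, the modifications attached to different groups $H$ must commute. We cut the tree along one orbit of edges, so that each piece has a height in $\Z$. The element attached to $H$ depends on, and modifies, only the pieces whose height lies in an arithmetic progression reserved for $H$.

Section \ref{sec-prelim} collects preliminaries. Section \ref{sec-section} constructs the section from a torsion element fixing an edge, and proves Theorem \ref{thm-main}. Section \ref{sec-k-closed} gives a second construction, which needs no torsion and completes the proof of Theorem \ref{thm-k-closed}.

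\section{Tree lattices and composition factors} \label{sec-prelim}

\subsection{Preliminaries}

Throughout, $T$ is a locally finite tree whose vertices have degree at least two, and $G \leq \Aut(T)$ is a $k$-closed group with finitely many orbits of vertices. In particular $G$ is closed and $T$ has bounded degree. Edges are oriented: an edge $f$ has an origin $f^-$, a terminus $f^+$ and a reverse $\bar f$.

A discrete subgroup $\Gamma$ of $G$ is a lattice if and only if
\[ \vol(\Gamma) = \sum_{v \in \Gamma \backslash VT} |\Gamma_v|^{-1} \]
is finite, and it is cocompact if and only if $\Gamma \backslash T$ is finite \cite{BL}. The quantity $\vol$ is invariant under conjugation, and $\vol(A) = (\Gamma:A)\vol(\Gamma)$ for $A \leq \Gamma$. A group is \textbf{type preserving} if it preserves both parts of the bipartition of $T$. Such a group inverts no edge.

For a vertex $v$, we write $B(v)$ for the ball of radius $k$ around $v$. For an edge $f$, we write $B(f)$ for the set of vertices at distance at most $k-1$ from $f^-$ or $f^+$.

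\begin{Lemma} \label{lem-patch}
Suppose the vertex set of $T$ is partitioned into subtrees $Y$, each equipped with an element $g_Y \in G$. Assume that $g_Y$ and $g_{Y'}$ agree on $B(f)$ whenever an edge $f$ joins $Y$ to $Y'$. Then there is $g \in G$ that agrees with $g_Y$ on $B(v)$, for all $Y$ and all $v \in Y$.
\end{Lemma}

\begin{proof}
Define $g$ to be $g_Y$ on $Y$. Let $v \in Y$ and $w \in B(v)$. Every edge $f$ of the segment from $v$ to $w$ satisfies $w \in B(f)$, so $g_Y(w) = g(w)$. Thus $g$ is a covering map $T \to T$, hence an automorphism. It lies in $G$ because $G$ is $k$-closed.
\end{proof}

\subsection{Computing the homomorphism $d$}

Let $A$ be a finite index subgroup of a group $\Lambda$. We set
\[ \nu(\Lambda,A) = [\Lambda/N] - [A/N], \]
where $N \leq A$ is any finite index normal subgroup of $\Lambda$. By the Jordan--H\"older theorem this does not depend on $N$, and $\nu(\Lambda,A_0) = \nu(\Lambda,A) + \nu(A,A_0)$ for $A_0$ of finite index in $A$. In particular, if $A$ is subnormal then $\nu(\Lambda,A)$ is the sum of the composition factors between $A$ and $\Lambda$.

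\begin{Lemma} \label{lem-formula}
Let $\Gamma$ and $\Lambda$ be commensurable lattices in $G$, and let $g \in \Comm_G(\Gamma)$. If $A$ and $gAg^{-1}$ are finite index subgroups of $\Lambda$, then
\[ d(g) = \nu(\Lambda,gAg^{-1}) - \nu(\Lambda,A). \]
Moreover $d(g) \in \Zo$.
\end{Lemma}

\begin{proof}
By additivity, the right hand side is unchanged if $A$ is replaced by a finite index subgroup $A_0$, since $\nu(gAg^{-1},gA_0g^{-1}) = \nu(A,A_0)$. It is also unchanged if $\Lambda$ is replaced by a subgroup containing $A$ and $gAg^{-1}$. So it depends on neither $A$ nor $\Lambda$. When $\Lambda = \Gamma$ and both subgroups are subnormal, it is the definition of $d(g)$.

The homomorphism $\Z^{(\simple)} \to \Q^\times$, $[S] \mapsto |S|$, sends $\nu(\Lambda,A)$ to $(\Lambda:A)$. The last assertion follows, because $\vol(A) = \vol(gAg^{-1})$.
\end{proof}

Replacing $\Gamma$ by a commensurable lattice therefore affects neither $\Comm_G(\Gamma)$ nor $d$. It does not affect residual finiteness either.

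If $(\Lambda:A) = n \geq 3$ and the image of $\Lambda$ in $\Sym(\Lambda/A)$ contains the alternating group, then
\begin{equation} \label{eq-alt}
\nu(\Lambda,A) = \alpha_n := [\Alt(n)] - [\Alt(n-1)].
\end{equation}
We will recognize this situation by the following criterion.

\begin{Lemma} \label{lem-jordan}
Let $P$ be a transitive permutation group of degree $n$ containing a cycle of prime length at most $n-3$. If $P$ does not contain $\Alt(n)$, then $P$ has a system of at least two blocks such that the support of each cycle of prime length in $P$ lies in a single block.
\end{Lemma}

\begin{proof}
By Jordan's theorem \cite[Theorem 3.3E]{DM}, a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $\Alt(n)$. So $P$ has a system of at least two blocks, each of size at least two. An element of prime order $\ell$ that moves a block moves at least $2\ell$ points. Hence an $\ell$-cycle preserves every block, and its support lies in one of them.
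\end{proof}

\subsection{Axes}

By an \textbf{axis of $\Gamma$} we mean the axis of a hyperbolic element of $\Gamma$. The next two lemmas are standard for cocompact lattices. We prove them in the generality that we need.

\begin{Lemma} \label{lem-segment}
If $\Gamma$ is a lattice in $G$, then every segment of $T$ is contained in an axis of $\Gamma$.
\end{Lemma}

\begin{proof}
Fix $n \geq 1$. Consider the Markov chain on oriented segments $s=(v_0,\ldots,v_n)$ that deletes $v_0$ and appends a uniformly chosen neighbor of $v_n$ other than $v_{n-1}$. The measure $m(s) = \prod_{0<i<n} (\deg v_i -1)^{-1}$ is stationary. Hence $m(s)/|\Gamma_s|$ is a stationary measure for the induced chain on $\Gamma$-orbits of segments. It has full support, and its total mass $\sum_{v \in \Gamma \backslash VT} \deg(v)/|\Gamma_v|$ is finite. So every state is recurrent.

Thus for every $s$ there is a segment of length greater than $n$ that begins with $s$ and ends with $\gamma s$, for some $\gamma \in \Gamma$. For each edge $f$ of $s$, the edges $f$ and $\gamma f$ are distinct and coherently oriented. So $\gamma$ is hyperbolic and its axis contains $s$.
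\end{proof}

\begin{Lemma} \label{lem-circuit}
Let $\Gamma$ be a residually finite type preserving lattice, and let $L$ be an axis of $\Gamma$. There are a finite index normal subgroup $\Lambda$ of $\Gamma$ and a hyperbolic element $b \in \Lambda$ with axis $L$ such that every $\lambda \in \Lambda$ with $\lambda L \cap L \neq \emptyset$ is a power of $b$.
\end{Lemma}

In particular the vertices of $L$ have trivial stabilizers in $\Lambda$, and $\langle b \rangle \backslash L$ is an embedded circuit in the graph $\Lambda \backslash T$.

\begin{proof}
The stabilizers in $\Gamma$ of the vertices of $L$ are finite and fall into finitely many conjugacy classes. So some finite index normal subgroup $\Lambda_1$ of $\Gamma$ meets them all trivially. The stabilizer of $L$ in $\Lambda_1$ is then an infinite cyclic group $\langle \gamma \rangle$, which is also the centralizer of $\gamma$ in $\Lambda_1$.

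The elements $\lambda \in \Lambda_1 \setminus \langle \gamma \rangle$ with $\lambda L \cap L \neq \emptyset$ form finitely many double cosets $\langle \gamma \rangle \lambda_j \langle \gamma \rangle$. Choose $\Lambda \leq \Lambda_1$, normal of finite index in $\Gamma$, containing none of the non-trivial commutators $[\gamma,\lambda_j]$. Then $\Lambda$ misses these double cosets. Take for $b$ a generator of $\Lambda \cap \langle \gamma \rangle$.
\end{proof}

\section{A section of the homomorphism $d$} \label{sec-section}

The main result of this section is the following.

\begin{Theorem} \label{thm-section}
Let $\Gamma$ be a residually finite lattice in $G$. Suppose that, for some edge $e$, a non-trivial element of $\Gamma$ fixes $B(e)$ pointwise. Then $d : \Comm_G(\Gamma) \to \Zo$ is surjective and admits a section.
\end{Theorem}

We keep these hypotheses in \S\ref{subsec-portraits} and \S\ref{subsec-elements}.

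\subsection{Pieces and portraits} \label{subsec-portraits}

We may assume that $\Gamma$ is type preserving. Let $y \in \Gamma$ be an element of prime order $p$ fixing $B(e)$ pointwise. By Lemma \ref{lem-segment} there is an axis $L$ containing $e$ and a vertex moved by $y$. Then $yL \neq L$, since an automorphism of a line that fixes an oriented edge is trivial. Let $\Lambda$ be given by Lemma \ref{lem-circuit}. It is normalized by $y$, so $y$ acts on the graph $X = \Lambda \backslash T$, which may be infinite. We write $e_X$ and $L_X$ for the images of $e$ and $L$ in $X$.

The group $\Lambda$ acts simply transitively on the set of oriented edges $\E = \Lambda e$, and $y$ preserves $\E$. We call \textbf{pieces} the connected components obtained from $T$ by removing the edges of $\E$ and their reverses. Let $v_0 = e^-$, let $Y_0$ be the piece containing $v_0$, and let $R$ be the stabilizer of $Y_0$ in $\Lambda$. Since $e_X$ lies on the circuit $L_X$, the graph $X^\circ$ obtained by removing $e_X$ from $X$ is connected. So every piece maps onto $X^\circ$, and $\Lambda$ is transitive on pieces.

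The \textbf{height} of a vertex $v$ is the signed number of edges of $\E$ on the segment from $v_0$ to $v$. It is constant on pieces. Each element of $\Lambda$ shifts all heights by the same integer.

Fix an odd prime $q \equiv 1 \pmod p$. A \textbf{cochain} is a function $\chi$ from edges to $\F_q$ with $\chi(\bar f) = -\chi(f)$.

\begin{Lemma} \label{lem-cochain}
There are a $\Lambda$-invariant cochain $\chi$ on $T$ and $\zeta \in \F_q^\times$ of order $p$ such that:
\begin{enumerate}
\item $\chi(yf) = \zeta \chi(f)$ for every edge $f$, and $\chi$ vanishes on $\E$;
\item the homomorphism $\chi_R : R \to \F_q$, which sends $r$ to the sum of $\chi$ along the segment from $v_0$ to $rv_0$, is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
The circuits $L_X$ and $yL_X$ have different sets of edges. Indeed, otherwise $yL$ would lie in the union of the $\Lambda$-translates of $L$. Distinct translates are disjoint and $yL$ contains $e$, so this would force $yL = L$.

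Orient $L_X$ along $e_X$. The $1$-cycle $z = yL_X - L_X$ is then non-zero modulo $q$, and it is supported in $X^\circ$. The space of cochains on $X$ is the direct sum of the eigenspaces of $y$, so some eigenvector $\chi$ has non-zero sum along $z$. That sum is $\zeta-1$ times the sum along $L_X$, where $\zeta$ is the eigenvalue. Hence $\zeta \neq 1$.

Pull $\chi$ back to $T$. From $ye = e$ we get $\chi(e) = 0$, which gives (1). Since $z$ is supported in $X^\circ$, some loop in $X^\circ$ based at the image of $v_0$ has non-zero sum. It lifts to a path in $Y_0$ from $v_0$ to $rv_0$ with $r \in R$. This gives (2).
\end{proof}

The next definition plays the role of the local permutations in \cite[\S 2]{LMZ}.

\begin{Definition}
Let $\varepsilon$ be a function from the set of pieces to $\Z/p\Z$. An automorphism $g$ of $T$ has \textbf{portrait} $\varepsilon$ if, for every piece $Y$, there is $g_Y \in \Lambda y^{\varepsilon(Y)}$ that agrees with $g$ on $Y$ and on the edges of $\E$ adjacent to $Y$.
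\end{Definition}

Such an automorphism preserves $\E$ and permutes the pieces. If it fixes $e$, then it preserves heights.

\begin{Lemma} \label{lem-portrait}
The following hold:
\begin{enumerate}
\item For every $\varepsilon$ and every $e' \in \E$, there is exactly one automorphism with portrait $\varepsilon$ sending $e$ to $e'$. It belongs to $G$, and it belongs to $\Lambda$ if $\varepsilon = 0$.
\item If $g$ and $h$ have portraits $\varepsilon$ and $\eta$, then $gh$ has portrait $\varepsilon \circ h + \eta$, and $g^{-1}$ has portrait $-\varepsilon \circ g^{-1}$.
\item If $g$ has portrait $\varepsilon$ and $f$ is an edge of a piece $Y$, then $\chi(gf) = \zeta^{\varepsilon(Y)} \chi(f)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f = \lambda e$ and $f' = \lambda' e$ be edges of $\E$. The unique element of $\Lambda y^j$ sending $f$ to $f'$ is $\lambda' y^j \lambda^{-1}$, and its restriction to $B(f)$ does not depend on $j$. So the condition $g_{Y_0}e = e'$ determines $g_{Y_0}$. If $f \in \E$ is adjacent to two pieces $Y$ and $Y'$, then the condition $g_{Y'}f = g_Y f$ determines $g_{Y'}$ from $g_Y$, and these two elements agree on $B(f)$. Since the pieces are arranged in a tree, this defines all the elements $g_Y$ uniquely. Lemma \ref{lem-patch} assembles them into an element of $G$. Elements of $\Lambda$ have portrait $0$, so the last claim of (1) follows from uniqueness.

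Statement (2) holds because $y$ normalizes $\Lambda$, and (3) follows from Lemma \ref{lem-cochain}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-section}} \label{subsec-elements}

Let $H$ be a non-trivial finite group, and let $J = i_0 + m_0\Z$ be an arithmetic progression with $m_0 \geq 1$. We construct an element $g_{H,J}$ of $\Comm_G(\Gamma)$. Permutations act on the right.

Set $\Omega = H \times \Z/q\Z$, and call the subsets $H \times \{j\}$ \textbf{layers}. For a family $\tau = (\tau_j)_{j \in \Z/q\Z}$ of elements of $H$, define a permutation of $\Omega$ by
\[ a_\tau : (x,j) \longmapsto (x\tau_j^{-1}\tau_{j+1},\, j+1). \]
It has order $q$. The set $\Sigma_\tau = \{(\tau_j,j) : j \in \Z/q\Z\}$ is one of its orbits, and we let $c_\tau$ be the corresponding $q$-cycle. Any two points in different layers belong to a common set $\Sigma_\tau$.

Choose a multiple $m$ of $m_0$ and an $m$-periodic sequence of pairs $(a_i,\Sigma_i)_{i \in \Z}$ such that:
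\begin{itemize}
\item for $i \notin J$, we have $(a_i,\Sigma_i) = (1,\emptyset)$;
\item as $i$ ranges over $J$, the values of $(a_i,\Sigma_i)$ are exactly the pairs $(a_\tau,\emptyset)$ and $(a_\tau,\Sigma_\tau)$, for all $\tau$.
\end{itemize}
Let $a_i'$ be the permutation equal to $a_i^{\zeta^{-1}}$ on $\Sigma_i$ and to $a_i$ elsewhere. Exponents in $\F_q$ make sense, because all the permutations $a_i$ and $a_i'$ have order dividing $q$.

To an edge $f$ whose origin has height $i$ we attach the permutation $a_i^{\chi(f)}$. Reverse edges receive inverse permutations, since $\chi$ vanishes on the edges along which the height changes. The \textbf{holonomy} of a path is the ordered product of the permutations attached to its edges. It depends only on the endpoints of the path. Fix $\omega_0 \in \Omega$, and let $\ell(v) \in \Omega$ be the image of $\omega_0$ under the holonomy from $v_0$ to $v$.

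Let $\Lambda_m$ be the finite index subgroup of $\Lambda$ formed by the elements that shift heights by a multiple of $m$. It preserves holonomies. So the holonomy from $v_0$ to $\lambda v_0$ defines a homomorphism $\rho : \Lambda_m \to \Sym(\Omega)$, and the stabilizer of $\omega_0$ is
\[ A = \{ \lambda \in \Lambda_m : \ell \circ \lambda = \ell \}. \]
We define $\ell'$, $\rho'$ and $A'$ in the same way from the sequence $(a_i')$.

\begin{Lemma} \label{lem-monodromy}
Both $\rho$ and $\rho'$ are transitive, and
\[ \nu(\Lambda_m,A) = [C_q] + [H], \qquad \nu(\Lambda_m,A') = \alpha_{q|H|}. \]
\end{Lemma}

\begin{proof}
We first show that the image of $\rho$ is the group generated by the $a_i$. Clearly it is contained in this group. Choose $t \in \Lambda$ such that $tY_0$ contains $e^+$. The segment from $v_0$ to $tv_0$ consists of $e$ followed by a path in $tY_0$. By Lemma \ref{lem-cochain}(2), after multiplying $t$ on the right by an element of $R$, we may assume that $\chi$ has sum zero along this path. Then the holonomy from $t^iv_0$ to $t^{i+1}v_0$ is trivial for every $i$, and hence so is the holonomy from $v_0$ to $t^iv_0$.

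For $r \in R$, the element $t^irt^{-i}$ preserves heights. Following a path from $v_0$ through $t^iv_0$ and $t^irv_0$ to $t^irt^{-i}v_0$, we find
\[ \rho(t^irt^{-i}) = a_i^{\chi_R(r)}. \]
So $a_i$ lies in the image of $\rho$. In the same way, the image of $\rho'$ is generated by the $a_i'$.

The image of $\rho$ is thus generated by the $a_\tau$. It is transitive and permutes the layers cyclically. The stabilizer $A_1 \leq \Lambda_m$ of the layer of $\omega_0$ is normal of index $q$. It acts transitively on that layer, by right translations of $H$. Hence $A$ is normal in $A_1$ with quotient $H$, which gives the first formula.

The image of $\rho'$ contains $a_\tau$ and $a_\tau c_\tau^{\zeta^{-1}-1}$ for all $\tau$. Since $\zeta \neq 1$, it contains all the $q$-cycles $c_\tau$. No partition of $\Omega$ into two or more blocks has each $\Sigma_\tau$ inside a block, and $q \leq q|H|-3$. By Lemma \ref{lem-jordan} the image of $\rho'$ contains $\Alt(\Omega)$, and the second formula is \eqref{eq-alt}.
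\end{proof}

If $Y$ is a piece of height $i$, then $\ell(Y)$ lies in a single orbit of $a_i$. Set $\varepsilon(Y) = 1$ if $\ell(Y) \subseteq \Sigma_i$, and $\varepsilon(Y) = 0$ otherwise. We define $g_{H,J} \in G$ to be the automorphism with portrait $\varepsilon$ that fixes $e$.

\begin{Proposition} \label{prop-value}
The element $g = g_{H,J}$ belongs to $\Comm_G(\Gamma)$, and
\[ d(g) = \alpha_{q|H|} - [C_q] - [H]. \]
\end{Proposition}

\begin{proof}
We claim that $\ell' \circ g = \ell$. The two functions agree at $v_0$, and neither changes along an edge of $\E$. Let $f$ be an edge of a piece $Y$ of height $i$, and suppose that they agree at $f^-$. The element $g$ preserves heights, so Lemma \ref{lem-portrait}(3) and the definition of $a_i'$ give
\[ \ell'(gf^+) = \ell(f^-) \, (a_i')^{\zeta^{\varepsilon(Y)}\chi(f)} = \ell(f^-)\, a_i^{\chi(f)} = \ell(f^+). \]
This proves the claim.

Let $\lambda \in A$. Then $\varepsilon \circ \lambda = \varepsilon$, so by Lemma \ref{lem-portrait} the element $g\lambda g^{-1}$ has portrait $0$ and lies in $\Lambda$. It shifts heights by the same amount as $\lambda$, and by the claim it preserves $\ell'$. Hence $gAg^{-1} \leq A'$. The subgroups $A$ and $A'$ have the same index in $\Lambda_m$, so comparing volumes gives $gAg^{-1} = A'$. We conclude by Lemmas \ref{lem-formula} and \ref{lem-monodromy}.
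\end{proof}

\begin{Proposition} \label{prop-commute}
If $J_1 \cap J_2 = \emptyset$, then $g_1 = g_{H_1,J_1}$ and $g_2 = g_{H_2,J_2}$ commute.
\end{Proposition}

\begin{proof}
Let $\varepsilon_1$ and $\varepsilon_2$ be the two portraits, and let $\ell_1$ be the function used to define $\varepsilon_1$. The element $g_2$ fixes $v_0$ and preserves heights. Its portrait vanishes on the pieces with height in $J_1$, so it preserves $\chi$ on the edges of these pieces. Only these edges contribute to the holonomy that defines $\ell_1$. Hence $\ell_1 \circ g_2 = \ell_1$, and so $\varepsilon_1 \circ g_2 = \varepsilon_1$. By symmetry $\varepsilon_2 \circ g_1 = \varepsilon_2$.

Therefore $g_1g_2$ and $g_2g_1$ both fix $e$ and have portrait $\varepsilon_1 + \varepsilon_2$. They are equal by Lemma \ref{lem-portrait}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-section}]
List the non-trivial finite groups up to isomorphism as $H_1,H_2,\ldots$ The progressions $J_n = 2^{n-1} + 2^n\Z$ are pairwise disjoint. By Proposition \ref{prop-commute}, the elements $g_{H_n} := g_{H_n,J_n}$ generate an abelian subgroup of $\Comm_G(\Gamma)$. So there is a homomorphism $s : \Zo \to \Comm_G(\Gamma)$ given on the basis by
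\[ s\big([S] - [C_{|S|}]\big) = g_{C_{|S|}} \, g_S^{-1}. \]
By Proposition \ref{prop-value}, $d \circ s$ is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

It remains to find the torsion element required by Theorem \ref{thm-section}.

\begin{Lemma} \label{lem-nonuniform}
If a lattice $\Gamma$ in $G$ is not cocompact, then some non-trivial element of $\Gamma$ fixes a set $B(e)$ pointwise.
\end{Lemma}

\begin{proof}
The convergent series $\vol(\Gamma)$ has infinitely many terms, so the orders of the groups $\Gamma_v$ are unbounded. The balls $B(v)$ have bounded size. Hence some $\Gamma_v$ does not act faithfully on $B(v)$, and $B(v)$ contains $B(e)$ for any edge $e$ with origin $v$.
\end{proof}

In the cocompact case we use a symmetric form of Leighton's construction of common covers \cite{Leighton}, applied to two copies of the same graph.

\begin{Lemma} \label{lem-leighton}
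Suppose that $\Aut(T)$ is not discrete. Then every cocompact lattice $\Gamma$ in $\Aut(T)$ is commensurable with a lattice containing a non-trivial element that fixes an edge.
\end{Lemma}

\begin{proof}
We may assume that $\Gamma$ is type preserving and acts freely. Let $X = \Gamma \backslash T$. The \emph{color} of a vertex or edge $x$ of $X$ is the $\Aut(T)$-orbit of its lifts, and $n(x)$ is the number of vertices or edges of $X$ of that color. For an edge $f$, let $m(f)$ be the number of edges with the same origin and the same color as $f$. It depends only on the color of $f$, and
\[ n(f) = n(\bar f) = m(f)\, n(f^-). \]
Number the edges $f$ with a given origin and color by $\iota(f) \in \{0,\ldots,m(f)-1\}$.

Some non-trivial automorphism of $T$ fixes an edge. At a suitable vertex it fixes one outgoing edge and moves another. So $X$ has a vertex $x_0$ of degree at least three, and an edge $f_0$ with origin $x_0$ and $m(f_0) \geq 2$. Set $c(f) = 1$ if $m(f_0) = 2$ and $f$ has the color of $f_0$, and set $c(f) = 0$ otherwise.

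Let $N$ be a common multiple of all the numbers $n(x)$. We define a finite graph $Z$.
\begin{itemize}
\item Its vertices are the triples $(x,x',j)$, where $x,x'$ are vertices of $X$ of the same color and $0 \leq j < N/n(x)$.
\item Its edges are the triples $(f,f',l)$, where $f,f'$ are edges of $X$ of the same color and $0 \leq l < N/n(f)$.
\item The reverse of $(f,f',l)$ is $(\bar f,\bar f',l)$. Its origin is $(f^-,f'^-,m(f)l+r)$, where $r$ is the remainder of $\iota(f)+\iota(f')+c(f)$ modulo $m(f)$.
\end{itemize}
Given a vertex $(x,x',j)$ and an edge $f$ with origin $x$, there is exactly one edge $(f,f',l)$ with origin $(x,x',j)$. So the first projection $Z \to X$ is a covering. Exchanging the first two coordinates is an automorphism $\sigma$ of $Z$.

The automorphism $\sigma$ fixes the vertex $z_0 = (x_0,x_0,0)$. The edges with origin $z_0$ are the triples $(f,f',0)$, with $f$ and $f'$ issued from $x_0$, such that $\iota(f)+\iota(f')+c(f) \equiv 0 \pmod{m(f)}$. We check that $\sigma$ fixes one of them and moves another. If $m(f_0) \geq 3$, use the color of $f_0$: the pair of numbers $(0,0)$ gives a fixed edge, and $(1,m(f_0)-1)$ gives a moved one. If $m(f_0) = 2$, the pair $(0,1)$ in the color of $f_0$ gives a moved edge. In that case another color occurs at $x_0$, and the pair $(0,0)$ in that color gives a fixed edge.

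The component of $z_0$ is of the form $\Delta \backslash T$, with $\Delta$ of finite index in $\Gamma$. Lift $\sigma$ to an automorphism $y$ of $T$ fixing a vertex above $z_0$. Then $y$ is non-trivial, fixes an edge and normalizes $\Delta$. Its square lies in $\Delta$ and fixes a vertex, so $y^2=1$. The lattice $\Delta \rtimes \langle y \rangle$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The group $\Aut(T)$ is $1$-closed, and for $k=1$ the set $B(e)$ consists of the two endpoints of $e$. By Lemma \ref{lem-nonuniform} or Lemma \ref{lem-leighton}, Theorem \ref{thm-section} applies to a lattice commensurable with $\Gamma$.
\end{proof}

\begin{Remark} \label{rmk-sharp}
If $G$ is discrete, then it normalizes a finite index subgroup of $\Gamma$, so $d$ is trivial.

To see that residual finiteness cannot be omitted, consider a line with vertices $\ldots,v_{-2},v_{-1},v_1,v_2,\ldots$ Attach the group $C_{2^n}$ to the vertex $v_{\pm n}$ and to the edge from $v_{\pm n}$ to $v_{\pm(n+1)}$, and attach the trivial group to the middle edge. The fundamental group of this graph of groups is a lattice in the automorphism group of the $3$-regular tree. It is a free product of two Pr\"ufer groups, so it has no proper finite index subgroup, and again $d$ is trivial.
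\end{Remark}

\section{Cocompact lattices in $k$-closed groups} \label{sec-k-closed}

\subsection{Preliminaries}

We need the density of the commensurator in the $k$-closed setting. The proof below is the Haar measure argument of Gardam and Woodhouse from the appendix of \cite{Shepherd}, in which we keep track of one prescribed ball.

\begin{Lemma} \label{lem-density}
If $\Gamma$ is a cocompact lattice in $G$, then $\Comm_G(\Gamma)$ is dense in $G$.
\end{Lemma}

\begin{proof}
We may assume that $\Gamma$ is type preserving and acts freely. Let $u \in G$ and let $v_0$ be a vertex. Since $k$ can be increased at will, it suffices to find $h \in \Comm_G(\Gamma)$ agreeing with $u$ on $B(v_0)$.

For a vertex or edge $x$, let $U_x$ be the pointwise stabilizer of $B(x)$ in $G$. The group $G$ is unimodular, because it contains a lattice. So we can normalize the Haar measure $\mu$ so that all the numbers $\mu(U_x)$ are integers. A \emph{chart} at $x$ is a pair $(x,gU_x)$ with $g \in G$. The group $\Gamma \times \Gamma$ acts freely on charts, with finitely many orbits, by
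\[ (\gamma,\gamma') \cdot (x,gU_x) = (\gamma x, \gamma' g \gamma^{-1} U_{\gamma x}). \]

For each orbit of vertex charts $(v,gU_v)$, take $\mu(U_v)$ vertices labelled by this orbit. Give each of them one half-edge for every edge $f$ with origin $v$, labelled by the orbit of $(f,gU_f)$. A chart $(f,gU_f)$ extends to $(U_f:U_v)$ charts at $v = f^-$, and these lie in distinct orbits. So its orbit labels exactly $\mu(U_f)$ half-edges. The same count holds for $(\bar f,gU_f)$, so we can join these two families of half-edges in pairs. The result is a finite graph covering $\Gamma \backslash T$. One of its components can be written $\Delta \backslash T$, where $\Delta$ has finite index in $\Gamma$ and the image of $v_0$ is labelled by the orbit of $(v_0,uU_{v_0})$.

For each vertex $w$ of $T$, choose a chart $(w,g_wU_w)$ in the orbit labelling the image of $w$, in such a way that $g_{f^-}U_f = g_{f^+}U_f$ for every edge $f$. By construction, any choice at $v_0$ extends uniquely to such a family. Hence two families differ by left multiplication by an element of $\Gamma$. Take $g_{v_0} = u$. Lemma \ref{lem-patch} gives $h \in G$ that agrees with $g_w$ on $B(w)$ for all $w$.

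For $\delta \in \Delta$, the charts $(w,g_{\delta w}\delta U_w)$ form another such family, so $h\delta \in \Gamma h$. Thus $h\Delta h^{-1} \leq \Gamma$. This subgroup has finite volume, hence finite index, and $h$ commensurates $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-k-closed}}

\begin{Proposition} \label{prop-surjective}
If $G$ is non-discrete and $\Gamma$ is a cocompact lattice in $G$, then $d : \Comm_G(\Gamma) \to \Zo$ is surjective.
\end{Proposition}

\begin{proof}
We may assume that $\Gamma$ is type preserving and acts freely. The proof has four steps.

\medskip
\noindent \emph{Step 1: two coverings that agree on an edge.}
Let $e$ be an edge. By Lemma \ref{lem-density} there is a non-trivial $h \in \Comm_G(\Gamma)$ fixing $B(e)$ pointwise. Let $L$ be an axis of $\Gamma$ containing $e$ and a vertex moved by $h$. Then $L' = h^{-1}L$ is a line through $e$ different from $L$. Let $\Lambda$ be given by Lemma \ref{lem-circuit}. As before, we write $X = \Lambda \backslash T$, we denote by $e_X$ and $L_X$ the images of $e$ and $L$, and we let $X^\circ$ be the connected graph obtained by removing $e_X$.

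Both $L$ and $L'$ are axes of $\Delta_0 = \Lambda \cap h^{-1}\Lambda h$. Let $\beta$ and $\beta'$ generate their stabilizers in $\Delta_0$. If $\beta$ and $\beta'$ have different translation lengths, set $\Delta = \Delta_0$. Otherwise choose a finite quotient of $\Delta_0$ in which they do not commute, and let $\Delta$ be the preimage of the subgroup generated by the image of $\beta$. Then $\Delta$ contains $\beta$ but not $\beta'$. In both cases, the stabilizers of $L$ and $L'$ in $\Delta$ have generators of different translation lengths.

Let $Z = \Delta \backslash T$, and let $z$ be the image of $e$ in $Z$. The identity and $h$ induce coverings $p_1,p_2 : Z \to X$. They have the same degree $D$, and both send $z$ to $e_X$. The component of $p_i^{-1}(L_X)$ containing $z$ is the image of $L$ for $i=1$, and the image of $L'$ for $i=2$. These two circuits cover $L_X$ with degrees $l_1 \neq l_2$.

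\medskip
\noindent \emph{Step 2: the coverings attached to a finite group.}
Fix $n \geq 2$. Choose $N > \max(n,D)$ such that $N + l_2$ is prime. Let $Z_N$ be obtained from $Z$ by replacing the edge $z$ with a chain of $N$ copies of $X^\circ$, linked to each other and to the endpoints of $z$ by $N+1$ copies of $e_X$. We call these $N+1$ edges \emph{links}. Both $p_1$ and $p_2$ extend to coverings $Z_N \to X$, by the identity on each copy of $X^\circ$ and of $e_X$. Let $A_0 \leq \Lambda$ correspond to the extension of $p_1$.

Choose a spanning tree of $X$ containing all edges of $L_X$ except $e_X$. Since $T$ has no leaves and is not a line, $X$ has rank at least two. So there is a second edge $f_X$ outside the spanning tree. Let $b$ and $r$ be the basis elements of $\pi_1(X,e_X^-) \simeq \Lambda$ given by $e_X$ and $f_X$. Thus $b$ is the loop $L_X$.

Let $H = \{x_1,\ldots,x_n\}$ be a group of order $n$. Take copies of $Z_N$ indexed by $H$, which we call \emph{sheets}. For $i \leq n$, reattach the edge $f_X$ of the $i$-th copy of $X^\circ$ so that it runs from the sheet $x$ to the sheet $xx_i$, for every $x \in H$. This produces a connected Galois covering $\widetilde Z \to Z_N$ with group $H$. We consider two coverings $P,P' : \widetilde Z \to X$. The covering $P$ uses $p_1$ on every sheet. The covering $P'$ uses $p_2$ on the sheet $x=1$, and $p_1$ on the others.

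Let $\pr : T \to X$ be the quotient map. Choose a covering $\varpi : T \to \widetilde Z$ with $P \circ \varpi = \pr$, and let $A \leq \Lambda$ be its deck group. Choose $g \in \Aut(T)$ with $\pr \circ g = P' \circ \varpi$. Then $gAg^{-1}$ is a subgroup of $\Lambda$ corresponding to $P'$. Moreover
\begin{equation} \label{eq-before}
\nu(\Lambda,A) = \nu(\Lambda,A_0) + [H].
\end{equation}

\medskip
\noindent \emph{Step 3: the automorphism $g$ belongs to $G$.}
Cut $T$ along the edges lying above links. Let $Y$ be a component, and let $Y^+$ be $Y$ together with its adjacent edges. If $Y$ does not lie above the copy of $Z \setminus z$ in the sheet $1$, then $\pr \circ g = \pr$ on $Y^+$. So $g$ agrees on $Y^+$ with some $g_Y \in \Lambda$.

Otherwise, consider the natural map $Y^+ \to Z$, which sends the adjacent edges to $z$ or its reverse. It lifts $\pr$ through $p_1$, so it is the composition of some $\lambda \in \Lambda$ with the quotient map $T \to Z$. Hence $\pr \circ g = \pr \circ h\lambda$ on $Y^+$, and $g$ agrees on $Y^+$ with $g_Y = \lambda' h \lambda$ for some $\lambda' \in \Lambda$. If $f$ is an edge adjacent to $Y$, suitably oriented, then $\lambda f = \delta e$ for some $\delta \in \Delta$. Since $h$ fixes $B(e)$ pointwise, it agrees on $B(\delta e)$ with $h\delta h^{-1}\delta^{-1}$, which belongs to $\Lambda$.

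So in both cases, for each edge $f$ adjacent to $Y$, the element $g_Y \in G$ agrees on $B(f)$ with the unique element of $\Lambda$ sending $f$ to $gf$. Lemma \ref{lem-patch} shows that $g \in G$. Hence $g \in \Comm_G(\Gamma)$.

\medskip
\noindent \emph{Step 4: the monodromy of $P'$.}
The fiber $\Omega$ of $P'$ has $n(N+D)$ points. Write $(x,i)$ for the point lying in the $i$-th copy of $X^\circ$ of the sheet $x$. In each sheet, the points $(x,i)$ belong to a single cycle of $b$, which we call the long cycle. Its length is $N+l_2$ in the sheet $1$, and $N+l_1$ in the other sheets. The remaining cycles of $b$ have length at most $D$. Since $0<|l_1-l_2|<D$, the prime $N+l_2$ divides the length of no other cycle. So a power of $b$ is a cycle of prime length $N+l_2 \leq |\Omega|-3$.

Suppose that a block contains the support of this cycle. The block is then invariant under $b$. It is also invariant under $r$, which fixes the point $(1,i)$ for which $x_i=1$. Since $r$ sends $(1,i)$ to $(x_i,i)$ for all $i \leq n$, the block meets every long cycle, and so contains all of them. As $N>D$, it contains more than half of $\Omega$, and therefore equals $\Omega$. By Lemma \ref{lem-jordan}, the monodromy group of $P'$ contains $\Alt(\Omega)$.

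\medskip
Lemma \ref{lem-formula}, together with \eqref{eq-alt} and \eqref{eq-before}, now gives
\[ d(g) = \alpha_{n(N+D)} - \nu(\Lambda,A_0) - [H]. \]
The first two terms are the same for all groups $H$ of order $n$. Taking $H=S$ and $H=C_{|S|}$ shows that the image of $d$ contains $[S]-[C_{|S|}]$ for every non-abelian simple group $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-k-closed}]
If $\Gamma$ is not cocompact, we apply Lemma \ref{lem-nonuniform} and Theorem \ref{thm-section}. If $\Gamma$ is cocompact, surjectivity is Proposition \ref{prop-surjective}.

Finally let $G = U(F)$ with $F \leq \Sym(n)$, and let $\Gamma$ be cocompact. The group $G$ contains the cocompact lattice $W \rtimes F$, where $W$ is the free product of $n$ groups of order two. As $G$ is non-discrete, some non-trivial element of $F$ has a fixed point, and this element fixes an edge of $T$. So Theorem \ref{thm-section} applies to $W \rtimes F$. By the symmetry-restricted Leighton theorem \cite{Shepherd}, any two free cocompact lattices in a $k$-closed group $G$ are commensurable up to conjugation in $G$. The conclusion for $\Gamma$ follows.
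\end{proof}

\subsection{Further questions} \label{subsec-questions}

Let $C$ be the commensurator of a cocompact lattice in the automorphism group of a regular tree, and let $M$ be its monolith. Theorem \ref{thm-main} gives
\[ C/M \simeq (\ker(d)/M) \rtimes \Zo. \]
Le Boudec asks whether $C/M$ is virtually abelian \cite[Question 4.6]{LB}. We have not been able to decide this. If the type preserving subgroup of $\ker(d)$ equals $M$, then Theorem \ref{thm-main} identifies $C/M$ with $C_2 \times \Zo$.

Our construction of commuting elements uses torsion, whereas Proposition \ref{prop-surjective} does not. This leaves one case of the splitting open.

\begin{Question}
Does $d : \Comm_G(\Gamma) \to \Zo$ admit a section for every non-discrete $k$-closed group $G$ acting cocompactly on $T$ and every cocompact lattice $\Gamma$ in $G$?
\end{Question}

\subsection{Consequences of Theorem \ref{thm-main}}

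Recall that the completion $C /\!\!/ \Gamma$ of $C = \Comm_G(\Gamma)$ is the closure of the image of $C$ in $\Sym(C/\Gamma)$. The second statement below strengthens \cite[Corollary 4.8]{LB}.

\begin{Corollary}
Let $G$ and $\Gamma$ be as in Theorem \ref{thm-main}, and let $C = \Comm_G(\Gamma)$.
\begin{enumerate}
\item For every $n \geq 1$, the group $H_n(C,\Z)$ has a direct summand that is free abelian of infinite rank.
\item The group $C /\!\!/ \Gamma$ is a semidirect product of an open normal subgroup and a discrete subgroup isomorphic to $\Zo$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Since $\Zo$ is a retract of $C$, the group $H_n(\Zo,\Z) = \bigwedge^n \Zo$ is a direct summand of $H_n(C,\Z)$. This proves (1).

The homomorphism $d$ vanishes on $\Gamma$, so it defines a function $C/\Gamma \to \Zo$. The permutations of $C/\Gamma$ that shift this function by a constant form a closed subgroup of $\Sym(C/\Gamma)$ containing the image of $C$. So $d$ extends to a continuous homomorphism from $C /\!\!/ \Gamma$ to the discrete group $\Zo$. The section of Theorem \ref{thm-main} splits this homomorphism, which proves (2).
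\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P. Abramenko and B. R\'emy, \emph{Commensurators of some non-uniform tree lattices and Moufang twin trees}, arXiv:math/0402299.

\bibitem{BEW} C. Banks, M. Elder and G. A. Willis, \emph{Simple groups of automorphisms of trees determined by their actions on finite subtrees}, J. Group Theory \textbf{18} (2015), 235--261.

\bibitem{BELRVW} Y. Barnea, M. Ershov, A. Le Boudec, C. D. Reid, M. Vannacci and T. Weigel, \emph{On commensurators of free groups and free pro-$p$ groups}, arXiv:2507.04120.

\bibitem{BK} H. Bass and R. Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. \textbf{3} (1990), 843--902.

\bibitem{BL} H. Bass and A. Lubotzky, \emph{Tree lattices}, Progress in Mathematics 176, Birkh\"auser, 2001.

\bibitem{BM} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

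\bibitem{Caprace} P.-E. Caprace, appendix to: N. Radu, \emph{New simple lattices in products of trees and their projections}, Canad. J. Math. \textbf{72} (2020), 1624--1690.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{LB} A. Le Boudec, \emph{Free abelian quotients of commensurators}, arXiv:2609.35323.

\bibitem{Leighton} F. T. Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B \textbf{33} (1982), 231--238.

\bibitem{Liu} Y. Liu, \emph{Density of the commensurability groups of uniform tree lattices}, J. Algebra \textbf{165} (1994), 346--359.

\bibitem{LMZ} A. Lubotzky, S. Mozes and R. J. Zimmer, \emph{Superrigidity for the commensurability group of tree lattices}, Comment. Math. Helv. \textbf{69} (1994), 523--548.

\bibitem{Mozes} S. Mozes, \emph{Trees, lattices and commensurators}, in: Algebra, $K$-theory, groups, and education, Contemp. Math. 243, Amer. Math. Soc., 1999, 145--151.

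\bibitem{Shepherd} S. Shepherd, \emph{Two generalisations of Leighton's theorem}, with an appendix by G. Gardam and D. J. Woodhouse, Groups Geom. Dyn. \textbf{16} (2022), 743--778.

\end{thebibliography}

\end{document}
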